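\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator*{\reglim}{reglim}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\wt}[1]{\lvert#1\rvert}

\begin{document}

\title[Sum formulas of bounded type]{Sum formulas of bounded type for Schur multiple zeta values of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 A sum formula for the Schur multiple zeta values of a given shape is of bounded type if its number of terms does not grow with the weight.
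 Bachmann, Kadota, Suzuki, Yamamoto, and Yamasaki found such formulas for shapes with one corner and for ribbons with two corners.
 We prove that every skew shape has one, that for a ribbon with $n$ corners it involves only values of depth at most $n$, and that it is unique when written in a suitable normal form.
 We also show that the anti-hooks are the only shapes with one corner whose sum in weight $w$ is a polynomial in $w$ times $\zeta(w)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\subsection{Schur multiple zeta values and their sums}
By an \emph{index} we mean a tuple $\bk=(k_1,\dots,k_r)$ of positive integers with $r\ge0$.
It has \emph{weight} $\wt{\bk}=k_1+\dots+k_r$ and \emph{depth} $\dep\bk=r$, and it is \emph{admissible} if $r=0$ or $k_r\ge2$.
For a positive integer $N$, put
\[
 \zeta_{<N}(\bk)=\sum_{0<m_1<\dots<m_r<N}\frac{1}{m_1^{k_1}\dotsm m_r^{k_r}},\qquad\zeta_{<N}(\emptyset)=1.
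\]
If $\bk$ is admissible, then the limit as $N\to\infty$ is the \emph{multiple zeta value} $\zeta(\bk)$.
We write $\cZ_h^{(r)}$ for the $\mathbb{Q}$-span of the multiple zeta values of weight $h$ and depth at most $r$; it is $0$ if $r<0$.

A \emph{skew shape} is a nonempty finite set $\theta\subset\mathbb{Z}^2$ that is the difference of two Young diagrams; it need not be connected.
The cell $(i,j)$ lies in row $i$ and column $j$, and it is a \emph{corner} of $\theta$ if it belongs to $\theta$ while $(i+1,j)$ and $(i,j+1)$ do not.
A \emph{ribbon} is a connected skew shape containing no $2\times2$ square, and an \emph{anti-hook} is a hook rotated through $180$ degrees.
A \emph{tableau} of shape $\theta$ is a map $m\colon\theta\to\mathbb{Z}_{>0}$ that increases weakly along rows and strictly down columns.

Call a map $k\colon\theta\to\mathbb{Z}_{>0}$ \emph{admissible} if its value at every corner is at least $2$.
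For such $k$, Nakasuji, Phuksuwan, and Yamasaki~\cite{NPY} introduced the \emph{Schur multiple zeta value}
\[
 \zeta_{\theta}(k)=\sum_{m}\prod_{x\in\theta}\frac{1}{m(x)^{k(x)}},
\]
the sum being over the tableaux of shape $\theta$.
The subject of this paper is
\[
 S_w(\theta)=\sum_{\substack{k\text{ admissible}\\\sum_xk(x)=w}}\zeta_{\theta}(k).
\]
If $\theta$ has $d$ cells and $n$ corners, then this sum is nonempty exactly when $w\ge d+n$.
The case of a single column is classical:

\begin{thm}[sum formula; Granville~\cite{Gra}, Zagier]
 If $\theta$ is a column with $d$ cells, then $S_w(\theta)=\zeta(w)$ for every $w\ge d+1$.
\end{thm}

\subsection{Sum formulas of bounded type}
The number of terms in the definition of $S_w(\theta)$ has order $w^{d-1}$.
Following \cite{BKSYY}, we say that $\theta$ has a sum formula of \emph{bounded type} if $S_w(\theta)$ is a $\mathbb{Q}$-linear combination of multiple zeta values in which the number of terms is bounded independently of $w$.

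\begin{thm}[Bachmann, Kadota, Suzuki, Yamamoto, and Yamasaki~\cite{BKSYY}]\label{thm:BKSYY}
 Let $\theta$ be a skew shape with $d$ cells and $n$ corners.
 \begin{enumerate}
  \item If $\theta$ is an anti-hook with $s+1$ columns, then $S_w(\theta)=\binom{w-1}{s}\zeta(w)$ for $w\ge d+1$.
  \item If $\theta$ is a ribbon, then $S_w(\theta)\in\cZ_w^{(n)}$.
  \item If $n=1$, or if $n=2$ and $\theta$ is a ribbon, then $\theta$ has a sum formula of bounded type.
 \end{enumerate}
\end{thm}

The formulas in (3) are explicit.
For the $2\times2$ square, for instance, the formula reads
\begin{equation}\label{eq:square}
 \begin{split}
  S_w(\theta)&=-(w-2)\zeta(1,w-1)+(w-4)\zeta(2,w-2)+2\zeta(3,w-3)\\
  &\hphantom{{}={}}+(w-2)\zeta(2)\zeta(w-2)-2\zeta(3)\zeta(w-3).
 \end{split}
\end{equation}
The same paper gives some further families of ribbons whose sums are rational multiples of $\zeta(w)$.
To our knowledge, it has remained open whether a sum formula of bounded type exists in general, even for ribbons with three corners or for arbitrary shapes with two corners.

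\subsection{Main theorem}
We answer this question affirmatively for all skew shapes, by showing that the formula always has the form seen in \eqref{eq:square}.
We give the zero polynomial degree $-\infty$.

\begin{thm}[Main theorem]\label{thm:main}
 Let $\theta$ be a skew shape with $d$ cells and $n$ corners.
 There is a unique family of polynomials $p^{\theta}_{\bk,h}\in\mathbb{R}[w]$, labeled by indices $\bk$ and integers $h\ge0$, such that all but finitely many of them are zero and
 \begin{equation}\label{eq:main}
  S_w(\theta)=\sum_{\bk,h}p^{\theta}_{\bk,h}(w)\,\zeta(\bk,w-\wt{\bk}-h)
 \end{equation}
 for all sufficiently large $w$.
 It has the following properties:
 \begin{enumerate}
  \item The degree of $p^{\theta}_{\bk,h}$ is less than $d-\wt{\bk}-h$ and less than the number of nonempty columns of $\theta$.
   In particular, at most $2^d-1$ of the polynomials are nonzero.
  \item The identity \eqref{eq:main} holds for every $w\ge d+n$.
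  \item The coefficients of $p^{\theta}_{\bk,h}$ belong to $\cZ_h^{(d-1-\dep\bk)}$.
  \item If $\theta$ is a ribbon, then they belong to $\cZ_h^{(n-1-\dep\bk)}$.
 \end{enumerate}
\end{thm}

The proof, completed in Subsection~\ref{subsec:proof_main}, is constructive.
Like Granville's proof of the sum formula, it starts from the partial fraction expansion of a generating function.

\subsection{Consequences of the main theorem}
\begin{cor}
 Every skew shape has a sum formula of bounded type.
 A ribbon with $n$ corners has one in which all multiple zeta values have depth at most $n$.
\end{cor}

\begin{proof}
 By Theorem~\ref{thm:main}, $S_w(\theta)$ is a $\mathbb{Q}[w]$-linear combination of a fixed number of products $\zeta(\bl)\zeta(\bk,w-\wt{\bk}-\wt{\bl})$, where $\dep\bl+\dep\bk+1\le n$ in the case of a ribbon.
 The harmonic product expands each of them into multiple zeta values of depth at most $\dep\bl+\dep\bk+1$, and the number of these depends only on $\dep\bl$ and $\dep\bk$.
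\end{proof}

The next corollary reduces any relation that is uniform in the weight to finitely many relations in weights below the number of cells.

\begin{cor}
 For $i=1,\dots,m$, let $\theta_i$ be a skew shape with $d_i$ cells and $n_i$ corners, and let $q_i\in\mathbb{R}[w]$.
 Then the following are equivalent:
 \begin{enumerate}
  \item $\sum_iq_i(w)S_w(\theta_i)=0$ for infinitely many positive integers $w$;
  \item $\sum_iq_ip^{\theta_i}_{\bk,h}=0$ for all $\bk$ and $h$;
  \item $\sum_iq_i(w)S_w(\theta_i)=0$ for all $w\ge\max_i(d_i+n_i)$.
 \end{enumerate}
\end{cor}

\begin{proof}
 Combine Theorem~\ref{thm:main} with Proposition~\ref{prop:unique} below.
\end{proof}

\subsection{A converse to the sum formula for anti-hooks}
A skew shape with one corner is the Young diagram of a partition $\lambda$ rotated through $180$ degrees.
It is an anti-hook exactly when $\lambda$ does not contain $(2,2)$.
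In the other cases we compute one coefficient of \eqref{eq:main}.
Let $\{1\}^j$ stand for $j$ copies of $1$.

\begin{thm}\label{thm:one_corner}
 Let $\lambda$ be a partition of $d$ containing $(2,2)$, let $\theta$ be its rotated diagram, and put $\bk=(\{1\}^{d-4},2)$.
 Then $p^{\theta}_{\bk,0}$ has degree $1$ and leading coefficient $(-1)^df^{\lambda/(2,2)}$, where $f^{\lambda/(2,2)}\ge1$ is the number of standard tableaux of shape $\lambda/(2,2)$.
\end{thm}

This is proved in Subsection~\ref{subsec:one_corner}.
For $\lambda=(2,2)$ it recovers the leading coefficient of $(w-4)\zeta(2,w-2)$ in \eqref{eq:square}.
It also shows that Theorem~\ref{thm:main}~(4) does not extend to all shapes.

\begin{cor}
 Let $\theta$ be a skew shape with one corner.
 There is a polynomial $p\in\mathbb{R}[w]$ with $S_w(\theta)=p(w)\zeta(w)$ for infinitely many positive integers $w$ if and only if $\theta$ is an anti-hook.
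\end{cor}

\begin{proof}
 If $p$ exists, then $p^{\theta}_{\bk,h}=0$ for all $\bk\ne\emptyset$ by Proposition~\ref{prop:unique}, so that $\theta$ is an anti-hook by Theorem~\ref{thm:one_corner}.
 The converse is Theorem~\ref{thm:BKSYY}~(1).
\end{proof}

\begin{rem}
 We do not determine which shapes with two or more corners have this property.
\end{rem}

\section{Nested sums with poles at $0$ and $N$}
\subsection{The spaces $\cH_{v,r}$}
\begin{defn}
 For integers $v$ and $r$, let $\cH_{v,r}$ be the $\mathbb{Q}$-linear space of functions of a positive integer $N$ spanned by
 \begin{equation}\label{eq:generator}
  \zeta(\bl)\,N^{-c}\,\zeta_{<N}(\bk),
 \end{equation}
 where $\bl$ is admissible, $c\ge0$, $\wt{\bl}+c+\wt{\bk}=v$, and $\dep\bl+\dep\bk\le r$.
\end{defn}

The harmonic product gives
\begin{equation}\label{eq:product}
 \cH_{v,r}\cH_{v',r'}\subset\cH_{v+v',r+r'}.
\end{equation}
Since $\sum_{0<q<N}q^{-c}\zeta_{<q}(\bk)=\zeta_{<N}(\bk,c)$ for $c\ge1$, we also have
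\begin{equation}\label{eq:summation}
 f\in N^{-1}\cH_{v-1,r-1}\quad\Longrightarrow\quad\sum_{0<q<N}f(q),\ \sum_{0<q\le N}f(q)\in\cH_{v,r}.
\end{equation}

Some divergent series will occur at intermediate stages.
If $F(M)=P(\log M+\gamma)+o(1)$ as $M\to\infty$, where $P$ is a real polynomial and $\gamma$ is Euler's constant, then we write $\reglim_{M\to\infty}F(M)=P(0)$.
This operation is linear and extends the usual limit.
We use the following fact on harmonic regularization (Ihara, Kaneko, and Zagier~\cite{IKZ}): for every index $\bl$, admissible or not,
\begin{equation}\label{eq:reg}
 \reglim_{M\to\infty}\zeta_{<M}(\bl)\text{ exists and belongs to }\cZ_{\wt{\bl}}^{(\dep\bl)}.
\end{equation}
Indeed, the harmonic product writes $\zeta_{<M}(\bl)$ as a polynomial in $\zeta_{<M}(1)$ whose coefficients are combinations of truncated sums with admissible indices of depth at most $\dep\bl$.

\subsection{Reduction to multiple harmonic sums}
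Let $\ba=(a_1,\dots,a_r)$ and $\bb=(b_1,\dots,b_r)$ be tuples of nonnegative integers with $a_i+b_i\ge1$ for all $i$.
We put
\[
 v(\ba,\bb)=\sum_{i=1}^{r}(a_i+b_i),\qquad\mu(\ba,\bb)=\sum_{i=1}^{r}\min\{a_i,b_i\},
\]
and define the \emph{lower sum} and the \emph{upper sum}
\begin{align*}
 A(\ba,\bb;N)&=\sum_{0<m_1<\dots<m_r<N}\prod_{i=1}^{r}\frac{1}{m_i^{a_i}(m_i-N)^{b_i}},\\
 B(\ba,\bb;N)&=\reglim_{M\to\infty}\sum_{N<m_1<\dots<m_r<M}\prod_{i=1}^{r}\frac{1}{m_i^{a_i}(m_i-N)^{b_i}}.
\end{align*}
We call $r$ their \emph{length}; both are $1$ if $r=0$.

\begin{lem}\label{lem:reduction}
 The regularized limit defining $B(\ba,\bb;N)$ exists, and
 \[
  A(\ba,\bb;N),\ B(\ba,\bb;N)\in N^{-\mu}\cH_{v-\mu,r},
 \]
 where $v=v(\ba,\bb)$ and $\mu=\mu(\ba,\bb)$.
\end{lem}

\begin{proof}
 We use induction on $r$, the case $r=0$ being clear.
 If $a,b\ge1$, then
 \[
  \frac{1}{m^a(m-N)^b}=\sum_{i=1}^{a}\frac{\alpha_i}{N^{a+b-i}m^i}+\sum_{i=1}^{b}\frac{\beta_i}{N^{a+b-i}(m-N)^i}
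 \]
 for some integers $\alpha_i$ and $\beta_i$, and every exponent $a+b-i$ is at least $\min\{a,b\}$.
 It therefore suffices to treat the case $\mu=0$.
 Say that $m_i$ has \emph{type L} if $b_i=0$ and \emph{type R} if $a_i=0$.
 We also regard the end points as variables with fixed values.
 In the lower sum these are $m_0=0$ of type L and $m_{r+1}=N$ of type R, and in the upper sum the only one is $m_0=N$ of type R.

 Let $F(N)$ be the lower sum, or the upper sum truncated at $M$.
 Define $F^{+}(N)$ by relaxing $m_i<m_{i+1}$ to $m_i\le m_{i+1}$ wherever the types are (L,\,R), and define $F^{-}(N)$ by doing so wherever they are (R,\,L).
 A variable can then equal an end point only if their types differ, so no denominator vanishes.

 Add $1$ to every variable of type R, including the end point $N$.
 This does not change the summand, nor any inequality between variables of the same type.
 It turns $m_i\le m_{i+1}$ into $m_i<m_{i+1}$ for the types (L,\,R), and $m_i<m_{i+1}$ into $m_i\le m_{i+1}$ for the types (R,\,L).
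 Hence
 \begin{equation}\label{eq:shift}
  F^{+}(N)=F^{-}(N+1).
 \end{equation}
 In the upper sum the truncation point may move by $1$, so there \eqref{eq:shift} holds up to $O(M^{-1}(\log M)^{r-1})$ for fixed $N$; it is also valid for $N=0$.

 Put $U=F^{+}-F$ and $V=F^{-}-F$.
 From \eqref{eq:shift} we obtain
 \begin{equation}\label{eq:recursion}
  F(N)=F^{-}(1)+\sum_{0<q<N}U(q)-\sum_{0<q\le N}V(q),
 \end{equation}
 up to $o(1)$ in the case of the upper sum.
 Split $U$ and $V$ according to which of the relaxed inequalities are equalities.
 The pairs of variables concerned are disjoint.
 An equality with an end point removes one summation variable and produces a factor $\pm N^{-c}$ with $c\ge1$.
 Any other equality merges two factors into a factor $m^{-a}(m-N)^{-b}$ with $a,b\ge1$.
 The induction hypothesis therefore shows that $U$ and $V$, or their regularized limits, belong to $N^{-1}\cH_{v-1,r-1}$.

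 For the lower sum we have $F^{-}(1)=0$, because the range of summation is empty.
 For the upper sum we have $F^{-}(1)=F^{+}(0)+o(1)$, and $F^{+}(0)$ is a sum of terms $\zeta_{<M}(\bl)$ with $\wt{\bl}=v$ and $\dep\bl\le r$.
 The lemma now follows from \eqref{eq:recursion}, \eqref{eq:summation}, and \eqref{eq:reg}.
\end{proof}

\begin{rem}
 For the lower sum with $\ba=(0,1)$ and $\bb=(1,0)$, we have $V(q)=-2q^{-1}\zeta_{<q}(1)$ and $U(q)=V(q)-q^{-2}$, and \eqref{eq:recursion} becomes
 \[
  \sum_{0<m_1\le m_2<N}\frac{1}{(N-m_1)m_2}=\zeta_{<N}(2).
 \]
 This is an instance of the formula of Maesaka, Seki, and Watanabe~\cite{MSW}.
 Taking differences in $N$ is a known way of handling sums of this kind; see Vermaseren~\cite{Ver} and Hirose, Maesaka, Seki, and Watanabe~\cite{HMSW}.
 What we need from Lemma~\ref{lem:reduction} is that it allows arbitrary exponents and controls the weight, the depth, and the power of $N$.
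\end{rem}

\subsection{Linear independence}
The following lemma is known (see Ablinger and Schneider~\cite{AS}), and we include a short proof.

\begin{lem}\label{lem:independent}
 Let $f_{\bk}\in\mathbb{R}(N)$ be rational functions, all but finitely many of them zero.
 If $\sum_{\bk}f_{\bk}(N)\zeta_{<N}(\bk)=0$ for all sufficiently large $N$, then every $f_{\bk}$ is zero.
\end{lem}

\begin{proof}
 Among all nontrivial relations, choose one whose largest depth $r$ is minimal and which, subject to this, has the fewest terms of depth $r$.
 Then $r\ge1$, and we may assume that $f_{(\bl,a_0)}=1$ for some index $(\bl,a_0)$ of depth $r$.
 Subtracting the relation at $N$ from that at $N+1$ gives a relation in which $\zeta_{<N}(\bk)$ has the coefficient
 \[
  f_{\bk}(N+1)-f_{\bk}(N)+\sum_{a\ge1}N^{-a}f_{(\bk,a)}(N+1).
 \]
 By minimality all these coefficients vanish.
 Thus $f_{\bk}$ is constant whenever $\dep\bk=r$, and
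 \[
  f_{\bl}(N)-f_{\bl}(N+1)=\sum_{a\ge1}f_{(\bl,a)}N^{-a}.
 \]
 The right-hand side has exactly one integer pole.
 The left-hand side has none if $f_{\bl}$ has none; otherwise it has poles at $e-1$ and $e'$, where $e$ and $e'$ are the smallest and largest integer poles of $f_{\bl}$.
 This is a contradiction.
\end{proof}

\begin{prop}\label{prop:unique}
 Let $p_{\bk,h}\in\mathbb{R}[w]$ be polynomials, all but finitely many of them zero.
 If
 \[
  \sum_{\bk,h}p_{\bk,h}(w)\,\zeta(\bk,w-\wt{\bk}-h)=0
 \]
 for arbitrarily large integers $w$, then every $p_{\bk,h}$ is zero.
\end{prop}

\begin{proof}
 The left-hand side equals $\sum_{N\ge1}P_N(w)N^{-w}$, where
 \[
  P_N(w)=\sum_{\bk,h}p_{\bk,h}(w)N^{\wt{\bk}+h}\zeta_{<N}(\bk)
 \]
 is bounded by a polynomial in $N$ and $w$.
 Suppose that $N_0$ is the least integer with $P_{N_0}\ne0$.
 Then $N_0^w$ times the left-hand side is $P_{N_0}(w)+o(1)$, which is nonzero for all large $w$, contrary to the assumption.
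 Hence $P_N=0$ for every $N$, and we apply Lemma~\ref{lem:independent} to the coefficient of each power of $w$.
\end{proof}

\section{Generating functions and their partial fractions}
\subsection{The series $Z(\ba,\bb;t)$}
Let $r\ge1$, and suppose that $a_i\ge0$ and $b_i\ge1$ for all $i$ and that $a_r\ge1$.
These conditions are assumed whenever we write
\[
 Z(\ba,\bb;t)=\sum_{0<m_1<\dots<m_r}\prod_{i=1}^{r}\frac{1}{m_i^{a_i}(m_i-t)^{b_i}}.
\]
This series, of \emph{length} $r$, converges absolutely and locally uniformly on $\mathbb{C}\setminus\mathbb{Z}_{>0}$.
In this subsection we put $v=v(\ba,\bb)$, $\mu=\mu(\ba,\bb)\ge1$, and $b=\max_ib_i$.

\begin{prop}\label{prop:partial_fraction}
 There are functions $c_j\in N^{-\mu}\cH_{v-j-\mu,r-1}$ such that
 \[
  Z(\ba,\bb;t)=\sum_{N=1}^{\infty}\sum_{j=1}^{b}\frac{c_j(N)}{(N-t)^j}.
 \]
\end{prop}

\begin{proof}
 For distinct $m_1,\dots,m_r$, we have
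 \[
  \prod_{i=1}^{r}\frac{1}{(m_i-t)^{b_i}}
  =\sum_{i=1}^{r}\sum_{j=1}^{b_i}\frac{1}{(m_i-t)^j}\sum_{(e_l)}\prod_{l\ne i}\binom{-b_l}{e_l}\frac{1}{(m_l-m_i)^{b_l+e_l}},
 \]
 where $(e_l)_{l\ne i}$ runs over the families of nonnegative integers with sum $b_i-j$.
 Substitute this into the series and write $N=m_i$.
 We obtain the required expansion with
 \begin{align*}
  c_j(N)=\sum_{i:\,b_i\ge j}\sum_{(e_l)}\Biggl(\prod_{l\ne i}\binom{-b_l}{e_l}\Biggr)N^{-a_i}
  &A\bigl((a_l)_{l<i},(b_l+e_l)_{l<i};N\bigr)\\
  {}\times{}&B\bigl((a_l)_{l>i},(b_l+e_l)_{l>i};N\bigr),
 \end{align*}
 which lies in $N^{-\mu}\cH_{v-j-\mu,r-1}$ by Lemma~\ref{lem:reduction} and \eqref{eq:product}.

 It remains to justify the rearrangement.
 With each term replaced by its absolute value, the lower sum is at most $(1+\log N)^r$.
 If $i<r$, then the upper sum is at most
 \[
  \sum_{q=1}^{\infty}\frac{(1+\log q)^r}{q(q+N)}=O\bigl(N^{-1}(1+\log N)^{r+1}\bigr)
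 \]
 because $a_r\ge1$; if $i=r$, then $N^{-a_i}\le N^{-1}$.
 Since $j\ge1$, the whole series converges absolutely.
\end{proof}

\begin{cor}\label{cor:coefficient}
 There are polynomials $p_{\bk,h}$ with coefficients in $\cZ_h^{(r-1-\dep\bk)}$ and with
 \[
  \deg p_{\bk,h}<\min\{b,\ v-\mu-\wt{\bk}-h\}
 \]
 such that, for every $w\ge v$, the coefficient of $t^{w-v}$ in $Z(\ba,\bb;t)$ is
 \[
  \sum_{\bk,h}p_{\bk,h}(w)\,\zeta(\bk,w-\wt{\bk}-h).
 \]
\end{cor}

\begin{proof}
 The function $c_j$ is a $\mathbb{Q}$-linear combination of terms \eqref{eq:generator} with $c\ge\mu\ge1$ and $\wt{\bl}+c+\wt{\bk}+j=v$.
 The contribution of such a term to the coefficient of $t^{w-v}$ is
 \begin{equation}\label{eq:contribution}
  \begin{split}
   &\binom{w-v+j-1}{j-1}\zeta(\bl)\sum_{N=1}^{\infty}\frac{\zeta_{<N}(\bk)}{N^{w-v+j+c}}\\
   &=\binom{w-v+j-1}{j-1}\zeta(\bl)\,\zeta(\bk,w-\wt{\bk}-\wt{\bl}).
  \end{split}
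 \end{equation}
 The series converges because $j+c\ge2$, and the binomial coefficient is a polynomial in $w$ of degree $j-1$.
\end{proof}

\begin{rem}
 If $\bk=(k_1,\dots,k_r)$ is a nonempty admissible index, then $Z((k_i-1)_i,(\{1\}^r);t)$ is the generating function of the sums of $\zeta(k_1+e_1,\dots,k_r+e_r)$ with $e_1+\dots+e_r$ fixed, which occur in Ohno's relation~\cite{Ohn}.
 These sums therefore have formulas of bounded type as well.
\end{rem}

\subsection{Generating functions for arbitrary shapes}
Let $\theta$ have $d$ cells and $n$ corners.
Summing a geometric series at each cell gives
\begin{equation}\label{eq:G}
 G_{\theta}(t)=\sum_{w\ge d+n}S_w(\theta)t^{w-d-n}
 =\sum_{m}\prod_{x\in\theta}\frac{1}{m(x)-t}\prod_{x\text{ corner}}\frac{1}{m(x)}
\end{equation}
for $\lvert t\rvert<1$, where $m$ runs over the tableaux of shape $\theta$.

\begin{lem}\label{lem:general_shape}
 The function $G_{\theta}(t)$ is a finite sum of series $Z(\ba,\bb;t)$ of length at most $d$ with $v(\ba,\bb)=d+n$ and $\mu(\ba,\bb)=n$, in which no $b_i$ exceeds the number of nonempty columns of $\theta$.
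\end{lem}

\begin{proof}
 A tableau is determined by its set of entries $m_1<\dots<m_r$ together with the tableau obtained by replacing each $m_i$ with $i$.
 There are finitely many tableaux of the latter kind.
 Each contributes $Z(\ba,\bb;t)$ to \eqref{eq:G}, where $b_i$ counts the cells with entry $i$ and $a_i$ counts the corners among them.
 We have $a_i\le b_i$, and $a_r\ge1$ because the largest entry occurs at some corner.
 Finally, cells with equal entries lie in distinct columns.
\end{proof}

\subsection{Generating functions for ribbons}
For a ribbon we now reduce the length from $d$ to $n$.
The top cell of each column of a ribbon, except the last column, is the left neighbor of the bottom cell of the next column.
Hence a column contains a corner exactly when it has at least two cells or is the last column.
Let $r_1,\dots,r_n$ be the heights of these columns from left to right, and let $s_i$ be the number of consecutive columns without a corner that immediately precede the $i$th of them.
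Fix $r_1,\dots,r_{n-1}\ge2$ and $r_n\ge1$, and denote the ribbon by $\theta(s_1,\dots,s_n)$.

Let $u_1,\dots,u_n$ be variables, put $u_{n+1}=0$, and define
\begin{gather*}
 g_l(\nu)=\frac{1}{(\nu-t)\,\nu^{r_l-1}\,(\nu+u_{l+1})}\qquad(1\le l\le n),\\
 E(i,j)=\sum_{0<m_i<\dots<m_j}\prod_{l=i}^{j}g_l(m_l-u_i)\qquad(1\le i\le j\le n).
\end{gather*}
The series $E(i,j)$ converges absolutely and uniformly for $\lvert t\rvert,\lvert u_1\rvert,\dots,\lvert u_n\rvert<1/4$.

\begin{prop}\label{prop:ribbon}
 If $0\le t,u_1,\dots,u_n<1/4$, then
 \begin{multline*}
  \sum_{s_1,\dots,s_n\ge0}G_{\theta(s_1,\dots,s_n)}(t)\,u_1^{s_1}\dotsm u_n^{s_n}\\
  =\sum_{p=1}^{n}(-1)^{n-p}\sum_{0=i_0<i_1<\dots<i_p=n}\ \prod_{q=1}^{p}E(i_{q-1}+1,i_q).
 \end{multline*}
\end{prop}

For the proof, consider the following operators on functions on $\mathbb{Z}_{>0}$:
\[
 (If)(m)=\sum_{0<a\le m}\frac{f(a)}{a-t},\qquad
 (Jf)(m)=\sum_{a>m}\frac{f(a)}{a-t},\qquad
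 (Df)(m)=\frac{f(m)}{m}.
\]
We also allow $m=0$ in $(Jf)(m)$, and we put $K_u=\sum_{s\ge0}u^sI^{s+1}$.
We apply these operators to
\[
 C_{\nu}(m)=\prod_{i=1}^{m}\frac{i-t}{i-t+\nu}\qquad(\nu>-1/4).
\]
For integers $\nu\ge0$, this is the connector in the proof of Ohno's relation by Seki and Yamamoto~\cite{SY}.
We need it for real $\nu$ in order to handle the rows of the ribbon.

\begin{lem}\label{lem:connector}
 If $0\le t,u<1/4$, then
 \begin{gather*}
  \sum_{s\ge0}u^sI^s1=C_{-u},\qquad
  DC_{\nu}=\sum_{j=1}^{\infty}\frac{C_{\nu+j}}{\nu+j-t}\quad(\nu>-1/4),\\
  JC_{\nu}=\frac{C_{\nu}}{\nu},\qquad
  K_uC_{\nu}=\frac{C_{-u}-C_{\nu}}{\nu+u}\quad(\nu>0).
 \end{gather*}
\end{lem}

\begin{proof}
 For $m\ge1$, the definition gives
 \[
  C_{\nu}(m-1)-C_{\nu}(m)=\frac{\nu\,C_{\nu}(m)}{m-t},\qquad
  C_{\nu}(m)-C_{\nu+1}(m)=\frac{m\,C_{\nu+1}(m)}{\nu+1-t}.
 \]
 Moreover, $C_{\nu}(m)$ tends to $0$ as $m\to\infty$ if $\nu>0$, and as $\nu\to\infty$ if $m\ge1$.
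 Telescoping yields the formulas for $J$ and $D$, and also $\nu IC_{\nu}=1-C_{\nu}$.
 It follows that
 \[
  (1-uI)C_{-u}=1,\qquad(1-uI)(C_{-u}-C_{\nu})=(\nu+u)IC_{\nu}.
 \]
 On functions on $\{1,\dots,m\}$, the operator $uI$ is triangular with diagonal entries in $[0,1)$.
 Hence $(1-uI)^{-1}=\sum_{s\ge0}u^sI^s$, which gives the other two formulas.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ribbon}]
 Define functionals on nonnegative functions by
 \[
  \Lambda_n(f)=(J^{r_n}Df)(0),\qquad
  \Lambda_i(f)=\Lambda_{i+1}(K_{u_{i+1}}J^{r_i-1}Df)\quad(1\le i<n).
 \]
 Carry out the summation in \eqref{eq:G} cell by cell, starting from the lower left end of the ribbon.
 The first $s_1$ cells give $I^{s_1}1$, as a function of the entry of the first corner.
 Each corner gives a factor $D$.
 For $i<n$, the $r_i-1$ cells of its column below the top give $J^{r_i-1}$, and the top cell and the next $s_{i+1}$ cells give $I^{s_{i+1}+1}$.
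 The last column gives $J^{r_n}$, evaluated at $0$.
 Thus the left-hand side of the proposition equals $\Lambda_1(C_{-u_1})$.

 All our operators have nonnegative kernels, so they may be applied termwise to series of nonnegative functions.
 Lemma~\ref{lem:connector} then gives
 \begin{align*}
  \Lambda_n(C_{\nu})&=\sum_{j=1}^{\infty}g_n(\nu+j),\\
  \Lambda_i(C_{\nu})&=\sum_{j=1}^{\infty}g_i(\nu+j)\bigl(\Lambda_{i+1}(C_{-u_{i+1}})-\Lambda_{i+1}(C_{\nu+j})\bigr)\qquad(i<n).
 \end{align*}
 Here $0\le C_{\nu+j}\le C_{-u_{i+1}}$ and $g_i(\nu+j)=O(j^{-2})$, so all values are finite by downward induction on $i$.
 Iterate the recursion, starting from $\nu=-u_1$.
 At the $i$th step, the first term in the parentheses ends a factor $E(\,\cdot\,,i)$ and starts a new one with shift $u_{i+1}$, while the second term extends the current factor and contributes a sign.
 This produces the right-hand side.
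\end{proof}

\begin{cor}\label{cor:ribbon}
 If $\theta$ is a ribbon with $d$ cells and $n$ corners, then $G_{\theta}(t)$ is a $\mathbb{Z}$-linear combination of series $Z(\ba,\bb;t)$ of length at most $n$ with $v(\ba,\bb)=d+n$.
\end{cor}

\begin{proof}
 Take the coefficient of $u_1^{s_1}\dotsm u_n^{s_n}$ in Proposition~\ref{prop:ribbon}; by uniform convergence, this may be done termwise.
 A coefficient of total degree $e$ in $g_l(m-u_i)$ is a $\mathbb{Z}$-linear combination of the functions $m^{-a}(m-t)^{-b}$ with $a,b\ge1$ and $a+b=r_l+1+e$.
 Hence $G_{\theta}(t)$ is a combination of products of series $Z$ whose lengths add up to $n$ and whose values of $v$ add up to $\sum_l(r_l+1+s_l)=d+n$.
 Expand each product according to the relative order of its $n$ summation variables.
\end{proof}

\begin{rem}
 For $n=1$, the right-hand side of Proposition~\ref{prop:ribbon} is $\sum_m(m-u_1-t)^{-1}(m-u_1)^{-r_1}$, whose expansion is Theorem~\ref{thm:BKSYY}~(1).
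 Likewise, expanding Corollary~\ref{cor:ribbon} directly in powers of $t$ gives Theorem~\ref{thm:BKSYY}~(2), though with no bound on the number of terms.
\end{rem}

\section{Sum formulas}
\subsection{Proof of the main theorem}\label{subsec:proof_main}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
 Uniqueness follows from Proposition~\ref{prop:unique}.
 Apply Corollary~\ref{cor:coefficient} to each series in Lemma~\ref{lem:general_shape}.
 Since $v=d+n$, $v-\mu=d$, and $r\le d$, we obtain polynomials satisfying \eqref{eq:main}, the degree bounds in (1), and the assertions (2) and (3).
 There are $2^j$ pairs $(\bk,h)$ with $\wt{\bk}+h=j$, and therefore $2^d-1$ pairs with $\wt{\bk}+h<d$.

 If $\theta$ is a ribbon, then we may instead apply Corollary~\ref{cor:coefficient} to the series in Corollary~\ref{cor:ribbon}.
 This gives polynomials satisfying \eqref{eq:main} and (4), and by uniqueness they are the same polynomials.
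\end{proof}

\subsection{Shapes with one corner}\label{subsec:one_corner}
We use the standard properties of skew Schur functions $s_{\lambda/\nu}$ found in \cite[Chapter~I]{Mac}.
Let $M_{\bb}$ be the monomial quasisymmetric function of an index $\bb=(b_1,\dots,b_r)$.
The antipode $\mathsf{S}$ of the Hopf algebra of quasisymmetric functions restricts to that of the symmetric functions, and satisfies
\begin{equation}\label{eq:antipode}
 (\mathsf{S}M_{\bb})(y_1,y_2,\dots)=(-1)^r\sum_{i_1\ge\dots\ge i_r}y_{i_1}^{b_1}\dotsm y_{i_r}^{b_r}
\end{equation}
(Malvenuto and Reutenauer~\cite{MR}).

\begin{proof}[Proof of Theorem~\ref{thm:one_corner}]
 Write $\varepsilon=N-t$.
 By Lemma~\ref{lem:general_shape} and Proposition~\ref{prop:partial_fraction}, the principal part of $G_{\theta}$ at $t=N$ is $\sum_jc_j(N)\varepsilon^{-j}$ with $c_j\in N^{-1}\cH_{d-j,d-1}$.
 Since $\wt{\bk}=d-2$, the polynomial $p^{\theta}_{\bk,0}$ has degree at most $1$.
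 By \eqref{eq:contribution}, its coefficient of $w$ is the coefficient of $N^{-1}\zeta_{<N}(\bk)$ in $c_2(N)$, which is well defined by Lemma~\ref{lem:independent}.

 All Laurent series in $\varepsilon$ below have coefficients spanned by the functions \eqref{eq:generator}, and they are homogeneous if \eqref{eq:generator} has weight $\wt{\bl}+c+\wt{\bk}$ and $\varepsilon$ has weight $-1$.
 As $c_2$ and $N^{-1}\zeta_{<N}(\bk)$ both have weight $d-1$, the terms with $\bl\ne\emptyset$ or $c\ge2$ do not affect the coefficient that we want.
 We write $\equiv$ for equality up to such terms.

 Put $x_m=1/(m-t)$.
 The corner carries the largest entry of a tableau, and rotation does not change the Schur function, so
 \[
  G_{\theta}(t)=\sum_{m=1}^{\infty}\frac{s_{\lambda}(x_1,\dots,x_m)-s_{\lambda}(x_1,\dots,x_{m-1})}{m}.
 \]
 Put $\xi_j=1/(\varepsilon-j)$ and $X_j=(\xi_0,\dots,\xi_{j-1})$, so that $X_N=(x_N,\dots,x_1)$.
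 Define a linear map $T_N$ on quasisymmetric functions by $T_N(1)=1/N$ and
 \[
  T_N(M_{\bb})=\sum_{0<q_1<\dots<q_r}\frac{1}{(q_1+\varepsilon)^{b_1}\dotsm(q_r+\varepsilon)^{b_r}\,(q_r+N)}\qquad(r\ge1).
 \]
 Separating the variables $x_1,\dots,x_N$ from the others, we see that $G_{\theta}$ has the same principal part at $t=N$ as
 \[
  Q=\sum_{\nu\subset\lambda}s_{\lambda/\nu}(X_N)\,T_N(s_{\nu}).
 \]

 We first compute $T_N$.
 In the last variable, use
 \[
  \frac{1}{(q+\varepsilon)^b(q+N)}
  =-\xi_N^b\Bigl(\frac1q-\frac{1}{q+N}\Bigr)+\frac{\varepsilon\,\xi_N^b}{q(q+\varepsilon)}-\sum_{i=2}^{b}\frac{\xi_N^{b+1-i}}{(q+\varepsilon)^i}
 \]
 together with $\sum_{q>q'}(1/q-1/(q+N))=\sum_{j=1}^{N}1/(q'+j)$.
 This gives
 \[
  T_N(M_{(\bb,b)})=-\xi_N^b\sum_{j=1}^{N}T_j(M_{\bb})+(\text{terms with $\bl\ne\emptyset$ and $c\ge1$}).
 \]
 Summing over $j$ and multiplying by $\xi_N^b$ preserves the form of the error terms.
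 By induction on $r\ge1$, we obtain
 \[
  T_N(M_{(b_1,\dots,b_r)})\equiv\sum_{1\le j\le j_1\le\dots\le j_r=N}\frac1j\prod_{i=1}^{r}\bigl(-\xi_{j_i}^{b_i}\bigr).
 \]
 Here we may discard everything if $b_r\ge2$, and we may discard the terms in which a variable other than $j_r$ equals $N$, because these have $c\ge2$.
 Thus \eqref{eq:antipode} yields
 \[
  T_N(M_{(\bb,b)})\equiv
  \begin{cases}
   \displaystyle\frac1N\sum_{0<j<N}\frac1j\,(\mathsf{S}M_{\bb})(\xi_{N-1},\dots,\xi_j)&\text{if $b=1$};\\
   0&\text{if $b\ge2$}.
  \end{cases}
 \]

 The coefficient of $M_{(\bb,1)}$ in $s_{\nu}$ equals that of $M_{\bb}$ in $s_{\nu/(1)}$.
 Furthermore, $\sum_{\nu\ne\emptyset}s_{\lambda/\nu}\otimes s_{\nu/(1)}$ is the coproduct of $s_{\lambda/(1)}$.
 The antipode therefore cancels the variables $\xi_j,\dots,\xi_{N-1}$ from $X_N$:
 \[
  \sum_{\nu\ne\emptyset}s_{\lambda/\nu}(X_N)\,(\mathsf{S}s_{\nu/(1)})(\xi_{N-1},\dots,\xi_j)=s_{\lambda/(1)}(X_j).
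 \]
 Using also $s_{\lambda}(X_{j+1})-s_{\lambda}(X_j)=\sum_{i\ge1}\xi_j^is_{\lambda/(i)}(X_j)$, we find that
 \begin{align*}
  Q&\equiv\frac1N\Biggl(s_{\lambda}(X_N)+\sum_{0<j<N}\frac{s_{\lambda/(1)}(X_j)}{j}\Biggr)\\
  &=\frac{s_{\lambda}(\xi_0)}{N}+\frac1N\sum_{0<j<N}\Biggl(\Bigl(\xi_j+\frac1j\Bigr)s_{\lambda/(1)}(X_j)+\sum_{i\ge2}\xi_j^i\,s_{\lambda/(i)}(X_j)\Biggr).
 \end{align*}

 Once the last sum is expanded in powers of $\varepsilon$, it is a combination of the $\zeta_{<N}(\,\cdot\,)$ in which the last component of the index is the exponent of $1/j$.
 Since $\xi_j=-j^{-1}-\varepsilon j^{-2}-\dotsb$, the part in which this component is $2$ is
 \[
  \sum_{0<j<N}\frac{1}{j^2}\bigl(s_{\lambda/(2)}(X_j)-\varepsilon s_{\lambda/(1)}(X_j)\bigr).
 \]
 Now separate the variable $\xi_0=\varepsilon^{-1}$, and use the Jacobi--Trudi identity $s_{(a)}s_{(2)}-s_{(a+1)}s_{(1)}=s_{(a,2)}$ for $a\ge2$.
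 We obtain
 \[
  s_{\lambda/(2)}(X_j)-\varepsilon s_{\lambda/(1)}(X_j)
  =\sum_{a\ge2}\varepsilon^{-a}s_{\lambda/(a,2)}(\xi_1,\dots,\xi_{j-1})+O(\varepsilon^{-1}).
 \]
 The function $s_{\lambda/(a,2)}$ has degree $d-a-2$, so a sum of depth $d-4$ can arise only from $a=2$.
 The coefficient of $M_{(\{1\}^{d-4})}$ in $s_{\lambda/(2,2)}$ is $f^{\lambda/(2,2)}$, and $\xi_i=-1/i$ at $\varepsilon=0$.
 Hence the coefficient of $\varepsilon^{-2}N^{-1}\zeta_{<N}(\{1\}^{d-4},2)$ in $Q$ is $(-1)^df^{\lambda/(2,2)}$.
\end{proof}

\end{document}
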